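\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[hmargin=2.4cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\K}{\mathbb K}
\newcommand{\dd}{\mathrm d}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{The universal Lie $\infty$-algebroid of a singular foliation,\\
one degree at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

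\section*{Introduction}

Orbits of group actions and symplectic leaves of Poisson manifolds are two
familiar partitions of a manifold into pieces of varying dimension. Both come
from a locally finitely generated module of vector fields which is stable under
the Lie bracket. Hermann \cite{Hermann} showed that any such module $\cD$ has
leaves, and we follow \cite{Lavau} in calling it a \emph{Hermann foliation}. In
general $\cD$ is not the module of sections of a vector bundle. One may then
replace it by a resolution made of vector bundles, and ask what becomes of the
bracket.

The answer was given in Lavau's thesis \cite{Lavau} and in his article with
Laurent-Gengoux and Strobl \cite{LLS}. The resolution carries a Lie
$\infty$-algebroid structure. Moreover, every Lie $\infty$-algebroid whose anchor
takes values in $\cD$ has a morphism to it, which is unique up to homotopy. Our
aim is to give a short proof of both statements, in the smooth, real analytic
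and holomorphic settings.

The original proof proceeds by induction on the \emph{arity} of the brackets. It
starts from an almost-Lie algebroid, treats the first arities separately, and
solves the equation met at each arity by a second induction, inside a bicomplex.
Morphisms are built with another bicomplex. Homotopies are obtained by solving
differential equations and concatenating infinitely many paths. Laurent-Gengoux
and Louis \cite{LL} extended this scheme to Lie--Rinehart algebras and to
resolutions of infinite rank, a generality that we do not consider. Fr\'egier and
Juarez-Ojeda \cite{FJ} derived analogous statements from Nuiten's semi-model
structure \cite{Nuiten}; these concern cofibrant replacements rather than a
prescribed resolution, and other notions of morphism and homotopy. Lifting
properties in a related homotopical framework are studied in \cite{Pistalo}.

We do not decompose by arity, and use one induction on the \emph{degree} of the
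fibre coordinates. Write the homological vector field as $Q=\delta+q_k$ on the
coordinates of degree $k$, where $\delta$ is dual to the resolution and $q_k$
collects all the nonlinear terms. On these coordinates, $Q^2=0$ reads
\[
 q_{k+1}\circ\delta=-\,Q\circ q_k .
\]
The right-hand side only involves coordinates of degree at most $k$, so it is
already known. The equation asks us to factor a given map through $\delta$, and
exactness of the resolution allows us to do so. Morphisms obey an equation of the
same form, and a homotopy is a morphism with prescribed end values. No bicomplex,
differential equation or concatenation is needed, and the homotopies turn out to
be polynomial in time.

The tools are classical. The pattern is that of the comparison theorem for
projective resolutions \cite{CE}. Building differentials and morphisms generator
by generator, and homotopies with polynomial forms on the interval, is Sullivan's
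method in rational homotopy theory \cite{Sullivan}; the cylinder description of
homotopies of Lie $\infty$-algebroids also appears in \cite{LLS}. The use of
$[Q,Q^2]=0$ to see that an obstruction is closed is standard in homological
perturbation theory \cite{HT,BFLS}. Our Lemma \ref{lem:fund} amounts to the
exactness of the rows of the bicomplexes of \cite{Lavau}. What we contribute is
the observation that, with the induction ordered by degree, this lemma is enough.

Section \ref{sec:dg} fixes the language, Section \ref{sec:main} states the two
theorems, and Section \ref{sec:proofs} proves them.

\section{Differential graded manifolds and Lie
\texorpdfstring{$\infty$}{infinity}-algebroids}\label{sec:dg}

Let $M$ be a smooth, real analytic or complex manifold, Hausdorff and second
countable, with sheaf of functions $\cO$ and ground field $\K=\mathbb R$ or
$\mathbb C$. Vector bundles have finite rank and are identified with their sheaves
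of sections. All maps are $\K$-linear morphisms of sheaves.

\subsection{\texorpdfstring{$NQ$}{NQ}-manifolds and their linear part}

Let $E=(E_{-k})_{k\geq1}$ be a sequence, possibly infinite, of vector bundles. Put
$V_0=\cO$ and, for $k\geq1$, place $V_k=E_{-k}^*$ in degree $k$. The functions on
the graded manifold $E$ form the graded symmetric algebra
\[
 \cE=S_{\cO}(V_1\oplus V_2\oplus\cdots).
\]
Its component $\cE_m$ of degree $m$ is a vector bundle. A morphism of graded
$\cO$-algebras out of $\cE$ can be prescribed by arbitrary $\cO$-linear maps of
degree $0$ on the $V_k$, $k\geq1$. A derivation of $\cE$ can be prescribed on the
$V_k$, $k\geq0$, subject only to the Leibniz rule for multiplication by $\cO$.

\begin{definition}
A \emph{Lie $\infty$-algebroid} $(E,Q)$ is given by a derivation $Q$ of $\cE$ of
degree $+1$ such that $Q^2=0$. It is a \emph{Lie $n$-algebroid} if $E_{-k}=0$ for
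$k>n$.
\end{definition}

This is the $NQ$-manifold form of the definition, in which the morphisms and
homotopies of \cite{Lavau} are expressed. By \cite{Voronov,BP}, such derivations
correspond bijectively to families of brackets on $E$, with an anchor, satisfying
the Leibniz and higher Jacobi identities.

Let $N\subset\cE$ be the ideal generated by the products of two functions of
positive degree, and let $\cE^{\leq k}$ be the subalgebra generated by
$V_0,\dots,V_k$. For degree reasons,
\[
 \cE_{k+1}=V_{k+1}\oplus N_{k+1}
 \qquad\text{and}\qquad N_{k+1}\subset\cE^{\leq k}.
\]
Any derivation $Q$ of degree $+1$, whether or not it squares to zero, preserves
$N$. It also determines maps $\delta:V_k\to V_{k+1}$, $k\geq0$, by the condition
\begin{equation}\label{eq:triangular}
 Q\xi-\delta\xi\ \in\ N_{k+1}\ \subset\ \cE^{\leq k}
 \qquad\text{for }\xi\in V_k .
\end{equation}
The map $\delta$ is a derivation on $V_0$ and is $\cO$-linear on the other $V_k$.
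It is therefore dual to bundle maps $\rho:E_{-1}\to TM$ and
$\dd:E_{-k-1}\to E_{-k}$:
\begin{equation}\label{eq:delta}
 \langle\delta f,e\rangle=\rho(e)[f]\quad(f\in\cO),\qquad
 \langle\delta\xi,e\rangle=(-1)^k\langle\xi,\dd e\rangle\quad(\xi\in V_k,\ k\geq1).
\end{equation}
We call $(E,\dd,\rho)$ the \emph{linear part} of $Q$, and $\rho$ its
\emph{anchor}. The linear part is a complex exactly when $\delta^2=0$.

\subsection{Lie \texorpdfstring{$\infty$}{infinity}-morphisms and their homotopies}

A \emph{Lie $\infty$-morphism} from $(E',Q')$ to $(E,Q)$, always over the identity
of $M$, is a morphism of graded $\cO$-algebras $\Phi:\cE\to\cE'$ with
$Q'\Phi=\Phi Q$. For any morphism of graded algebras $\Phi$, a
\emph{$\Phi$-derivation} is a homogeneous map $H$ such that
\[
 H(ab)=H(a)\,\Phi(b)+(-1)^{|H||a|}\,\Phi(a)\,H(b).
\]

\begin{definition}[{\cite[Section 1.1.3]{Lavau}}]\label{def:homotopy}
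A \emph{homotopy} from $\Phi_0$ to $\Phi_1$ consists of a path
$(\Phi_t)_{t\in[0,1]}$ of Lie $\infty$-morphisms joining them and a path $(H_t)$
of $\cO$-linear $\Phi_t$-derivations of degree $-1$, such that
\begin{equation}\label{eq:homotopy}
 \frac{\dd\Phi_t}{\dd t}=Q'H_t+H_tQ .
\end{equation}
In each arity, $\Phi_t$ must be piecewise $C^1$ and $H_t$ piecewise continuous.
An \emph{isomorphism up to homotopy} is a Lie $\infty$-morphism for which there
is a morphism in the opposite direction with both composites homotopic to the
identity.
\end{definition}

Our paths will be polynomial in $t$ on each $\cE_m$, so the regularity conditions
will hold automatically.

\section{Main definitions and main results}\label{sec:main}

\begin{definition}
A \emph{Hermann foliation} is a locally finitely generated $\cO$-submodule $\cD$
of the sheaf $TM$ with $[\cD,\cD]\subset\cD$. A \emph{resolution} of $\cD$ is an
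exact sequence of sheaves
\[
 \cdots\xrightarrow{\ \dd\ }E_{-2}\xrightarrow{\ \dd\ }E_{-1}
 \xrightarrow{\ \rho\ }\cD\longrightarrow0
\]
in which the $E_{-k}$ are vector bundles and the maps are $\cO$-linear. A Lie
$\infty$-algebroid whose linear part is a resolution of $\cD$ is called a
\emph{universal Lie $\infty$-algebroid resolving $\cD$}.
\end{definition}

\begin{theorem}\label{thm:existence}
Let $\cD$ be a Hermann foliation on a manifold $M$ of dimension $n\geq1$.
\begin{enumerate}
\item If $M$ is smooth, real analytic or Stein, every resolution of $\cD$ is the
linear part of a Lie $\infty$-algebroid.
\item If $M$ is real analytic or complex, every point has a neighbourhood on which
there is a universal Lie $n$-algebroid resolving $\cD$, built on trivial bundles.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:universal}
Let $M$ be smooth, real analytic or Stein, and let $(E,Q)$ be a universal Lie
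$\infty$-algebroid resolving $\cD$.
\begin{enumerate}
\item Let $(E',Q')$ be a Lie $\infty$-algebroid on $M$ whose anchor satisfies
$\rho'(E'_{-1})\subset\cD$. There is a Lie $\infty$-morphism from $(E',Q')$ to
$(E,Q)$, and any two such morphisms are homotopic. The homotopy can be chosen
with $\Phi_t$ and $H_t$ polynomial in $t$, of degree at most $m$ and $m-1$
respectively on $\cE_m$.
\item If $(E',Q')$ is also a universal Lie $\infty$-algebroid resolving $\cD$,
it is isomorphic up to homotopy to $(E,Q)$, and any two such isomorphisms are
homotopic.
\end{enumerate}
\end{theorem}

Since coordinate balls are Stein, Theorem \ref{thm:universal} holds near each
point of an arbitrary complex manifold. The two theorems thus contain those of
\cite[Section 2.1.2]{Lavau}, where the analytic cases are stated locally.

Besides the syzygy theorem and Oka's coherence theorem, both recalled in
Section \ref{sec:resolutions}, we use one classical fact: $H^1(M,\mathcal S)=0$
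for every sheaf of $\cO$-modules $\mathcal S$ on a smooth manifold, and for every
coherent sheaf on a Stein or real analytic manifold. The first case follows from
partitions of unity. The others are Cartan's Theorem B; see \cite{GR} and, in
the real case, \cite{Cartan} together with the embedding theorem of
\cite{Grauert}. On these manifolds it has two consequences.
\begin{enumerate}
\item[(a)] If $g:P\to P'$ is a bundle map, a global section of $P'$ which is
locally the image of a section of $P$ is the image of a global section. Indeed,
the obstruction lies in $H^1(M,\ker g)$, and the sheaf $\ker g$ is coherent in
the analytic cases.
\item[(b)] Every vector bundle $P$ has a connection, since the obstruction lies
in $H^1(M,T^*M\otimes\operatorname{End}P)$.
\end{enumerate}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Local existence of resolutions}\label{sec:resolutions}

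We first recall the standard argument, also used in \cite{Lavau}, which reduces
the second item of Theorem \ref{thm:existence} to the first. Let $M$ be real
analytic or complex and let $x\in M$. The ring $\cO_x$ is regular local of
dimension $n$, so every finitely generated $\cO_x$-module has projective dimension
at most $n$ \cite[Theorem 19.2]{Matsumura}. Applied to the stalk of $TM/\cD$, this
gives a resolution of $\cD_x$ by at most $n$ free modules of finite rank.

Its matrices define, near $x$, a complex of trivial bundles augmented to $\cD$.
By Oka's theorem, $\cO$ is coherent (see \cite{GR}, and \cite{Cartan} in the real
case). Hence so are $\cD$ and the finitely many homology sheaves of the augmented
complex. These homology sheaves vanish at $x$, and therefore on a coordinate ball
around $x$. The first item applies on that ball.

From now on $M$ is smooth, real analytic or Stein, $(E,\dd,\rho)$ is a resolution
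of $\cD$, and $\delta$ is defined by \eqref{eq:delta}.

\subsection{A fundamental lemma on factorization}

Let $P$ be a vector bundle. A derivation $u:\cO\to P$ is \emph{tangent to $\cD$}
if it is locally a finite sum $u(f)=\sum_iX_i[f]\,p_i$ with $X_i\in\cD$ and
$p_i\in P$.

\begin{lemma}\label{lem:fund}
Let $u:V_k\to P$. Suppose either that $k=0$ and $u$ is a derivation tangent to
$\cD$, or that $k\geq1$, $u$ is $\cO$-linear and $u\delta=0$ on $V_{k-1}$. Then
$u=v\delta$ for some $\cO$-linear map $v:V_{k+1}\to P$.
\end{lemma}

\begin{proof}
View $u$ as a global section of $P\otimes TM$ if $k=0$, and of $P\otimes E_{-k}$
otherwise. Up to sign, $v\mapsto v\delta$ is the bundle map $\id\otimes\rho$,
respectively $\id\otimes\dd$, defined on $P\otimes E_{-k-1}$. In a local frame of
$P$, the hypothesis says that the components of $u$ lie in $\cD$ if $k=0$, in
$\ker\rho$ if $k=1$, and in $\ker\dd$ if $k\geq2$. By exactness of the resolution,
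$v$ exists locally. By (a), it exists globally.
\end{proof}

\subsection{The Lie \texorpdfstring{$\infty$}{infinity}-algebroid structure on a
resolution}

\begin{proof}[Proof of Theorem \ref{thm:existence}, item 1]
Choose a connection $\nabla$ on each $V_k$, $k\geq1$, and set
\[
 Q_0f=\delta f\quad(f\in\cO),\qquad
 Q_0\xi=\delta\xi+\rho^*\nabla\xi\quad(\xi\in V_k,\ k\geq1),
\]
where $\rho^*\nabla\xi\in V_1\otimes V_k$ is multiplied out in $\cE$. These
formulas obey the Leibniz rule, so they define a derivation $Q_0$ of degree $+1$
with linear part $(E,\dd,\rho)$.

Let $k\geq0$. Suppose that $Q_k$ has this linear part and that the derivation
$R=Q_k^2=\frac12[Q_k,Q_k]$ vanishes on $V_j$ for all $j<k$. Since $Q_k$ preserves
$N$ and $\delta^2=0$, \eqref{eq:triangular} gives $R(V_k)\subset N_{k+2}$. We check
that Lemma \ref{lem:fund} applies to $R:V_k\to N_{k+2}$.

If $k=0$, take a local frame $(e_a)$ of $E_{-1}$ with dual frame $(\xi^a)$, and put
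$X_a=\rho(e_a)$. From $Q_0f=\sum_aX_a[f]\,\xi^a$ and $\delta^2f=0$ we get
\[
 Rf=\sum_{a<b}[X_a,X_b][f]\ \xi^a\xi^b+\sum_aX_a[f]\ (Q_0\xi^a-\delta\xi^a).
\]
This is tangent to $\cD$, because $\cD$ is involutive.

If $k\geq1$, then $R$ vanishes on $\cE^{\leq k-1}$ and in particular is
$\cO$-linear. For $\eta\in V_{k-1}$, \eqref{eq:triangular} gives
\[
 R\,\delta\eta=R\,Q_k\eta=Q_k\,R\eta=0 .
\]

In both cases, $R=v\delta$ on $V_k$ for an $\cO$-linear map
$v:V_{k+1}\to N_{k+2}$. Let $Y$ be the derivation equal to $v$ on $V_{k+1}$ and to
zero on every other $V_j$. Then $Q_{k+1}=Q_k-Y$ has the same linear part as $Q_k$.
As $Y$ vanishes on $\cE^{\leq k}$, \eqref{eq:triangular} shows that for
$\xi\in V_j$ with $j\leq k$,
\[
 Q_{k+1}^2\,\xi=R\xi-YQ_k\xi=R\xi-Y\delta\xi=0 .
\]
Indeed the last two terms vanish if $j<k$, and cancel if $j=k$. This completes
the induction.

On $\cE_m$, the operators $Q_k$ with $k\geq m$ all coincide. Their common value
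defines a derivation $Q$ with linear part $(E,\dd,\rho)$. On $V_j$ we have
$Q^2=Q_{j+1}^2=0$, so $Q^2=0$.
\end{proof}

\begin{remark}
Step $k$ fixes at once all the brackets with values in $E_{-k-1}$. For instance,
step $1$ gives both the bracket $E_{-1}\times E_{-2}\to E_{-2}$ and the ternary
bracket on $E_{-1}$. If $E_{-k}=0$ for $k>\ell$, then $Q=Q_\ell$.
\end{remark}

\subsection{Universality}

Let now $(E,Q)$ be any universal Lie $\infty$-algebroid resolving $\cD$. Both
morphisms and homotopies come from the next proposition.

Let $\cA$ be a sheaf of graded commutative $\cO$-algebras, with a $\K$-linear
derivation $Q_\cA$ of degree $+1$ and square zero. The \emph{defect} of a morphism
of graded $\cO$-algebras $\Theta:\cE\to\cA$ is
\[
 R_\Theta=Q_\cA\Theta-\Theta Q .
\]
It is a $\Theta$-derivation, and $R_\Theta Q=Q_\cA\Theta Q=-Q_\cA R_\Theta$.

\begin{proposition}\label{prop:lift}
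Let $\cI\subset\cA$ be a graded ideal, stable under $Q_\cA$, whose homogeneous
components are vector bundles. Suppose that $R_\Theta$ takes values in $\cI$ and
that its restriction $\cO\to\cI_1$ is tangent to $\cD$. Then there is a morphism
of graded $\cO$-algebras $\Psi:\cE\to\cA$ with $R_\Psi=0$ and $\Psi\equiv\Theta$
modulo $\cI$.
\end{proposition}

\begin{proof}
Put $\Psi_0=\Theta$. Let $k\geq0$, and suppose that $\Psi_k\equiv\Theta$ modulo
$\cI$ and that its defect $R$ vanishes on $V_j$ for all $j<k$. Since $\cI$ is
stable under $Q_\cA$, the defect $R$ takes values in $\cI$.

Lemma \ref{lem:fund} applies to $R:V_k\to\cI_{k+1}$. For $k=0$ this is the
hypothesis. For $k\geq1$, the map $R$ vanishes on $\cE^{\leq k-1}$, so it is
$\cO$-linear, and for $\eta\in V_{k-1}$ we obtain from \eqref{eq:triangular}
\[
 R\,\delta\eta=R\,Q\eta=-Q_\cA\,R\eta=0 .
\]
Thus $R=v\delta$ on $V_k$ for an $\cO$-linear map $v:V_{k+1}\to\cI_{k+1}$. Let
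$\Psi_{k+1}$ be the morphism equal to $\Psi_k+v$ on $V_{k+1}$ and to $\Psi_k$ on
every other $V_j$. It agrees with $\Psi_k$ modulo $\cI$, and equals $\Psi_k$ on
$\cE^{\leq k}$. By \eqref{eq:triangular}, for $\xi\in V_j$ with $j\leq k$,
\[
 R_{\Psi_{k+1}}\xi=R\xi-(\Psi_{k+1}-\Psi_k)\,Q\xi
 =R\xi-(\Psi_{k+1}-\Psi_k)\,\delta\xi=0 .
\]
This completes the induction. On $\cE_m$ the $\Psi_k$ with $k\geq m$ all coincide,
and their common value is the required $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
\emph{Existence of a morphism.} Take $\cA=\cI=\cE'$ and $Q_\cA=Q'$, and let
$\Theta$ be zero on all $V_k$ with $k\geq1$. For $f\in\cO$, in dual local frames
of $E'_{-1}$ and its dual,
\[
 R_\Theta f=Q'f=\sum_a\rho'(e'_a)[f]\ \xi'^a .
\]
This is tangent to $\cD$ by assumption, so Proposition \ref{prop:lift} gives a Lie
$\infty$-morphism.

\smallskip
\emph{Existence of a homotopy.} Let $\Phi_0,\Phi_1:\cE\to\cE'$ be Lie
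$\infty$-morphisms. Let $\cB_m$ consist of the polynomials of degree at most $m$
in a variable $t$, with coefficients in $\cE'_m$. Then $\cB=\bigoplus_m\cB_m$ is a
graded algebra, stable under $Q'$ and $\partial_t$. Adjoin a variable $\dd t$ of
degree $1$ and set
\[
 \cA=\cB\oplus\dd t\,\cB,\qquad
 Q_\cA(a+\dd t\,b)=Q'a+\dd t\,(\partial_ta-Q'b).
\]
This is a differential graded subalgebra of $\K[t,\dd t]\otimes\cE'$. For $i=0,1$,
the evaluation $\ev_i(a+\dd t\,b)=a(i)$ is a morphism of differential graded
algebras $\cA\to\cE'$. Hence $\cI=\ker\ev_0\cap\ker\ev_1$ is a graded ideal stable
under $Q_\cA$. Its components are vector bundles, since $\cI_0=0$ and
\[
 \cI_m=\bigoplus_{j=1}^{m-1}t^j(1-t)\,\cE'_m\ \oplus\ \dd t\,\cB_{m-1}
 \qquad(m\geq1).
\]

Define $\Theta:\cE\to\cA$ on generators by
\[
 \Theta\xi=(1-t)\,\Phi_0\xi+t\,\Phi_1\xi\qquad(\xi\in V_k,\ k\geq1).
\]
Then $\ev_i\,\Theta=\Phi_i$, so $\ev_iR_\Theta=Q'\Phi_i-\Phi_iQ=0$, and $R_\Theta$
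takes values in $\cI$. For $f\in\cO$ we have $Qf\in V_1$ and $\Phi_iQf=Q'f$, so
$R_\Theta f=0$. Proposition \ref{prop:lift} therefore gives $\Psi:\cE\to\cA$ with
$Q_\cA\Psi=\Psi Q$ and $\ev_i\,\Psi=\Phi_i$.

Write $\Psi=\Phi_t+\dd t\,H_t$. Because $\Psi$ is a morphism of graded
$\cO$-algebras, so is each $\Phi_t$, and $H_t$ is an $\cO$-linear
$\Phi_t$-derivation of degree $-1$. The two components of $Q_\cA\Psi=\Psi Q$ are
\[
 Q'\Phi_t=\Phi_tQ\qquad\text{and}\qquad\partial_t\Phi_t-Q'H_t=H_tQ .
\]
The first says that each $\Phi_t$ is a Lie $\infty$-morphism, and the second is
\eqref{eq:homotopy}. So $(\Phi_t,H_t)$ is a homotopy from $\Phi_0$ to $\Phi_1$. The
bounds on the degrees in $t$ hold because
$\Psi(\cE_m)\subset\cB_m\oplus\dd t\,\cB_{m-1}$. This proves item 1.

\smallskip
\emph{Uniqueness.} If $(E',Q')$ is also universal, item 1 gives morphisms in both
directions. By item 1 again, both composites are homotopic to the identity, and
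any two morphisms in the same direction are homotopic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFLS} G.~Barnich, R.~Fulp, T.~Lada and J.~Stasheff, \emph{The sh Lie
structure of Poisson brackets in field theory}, Comm. Math. Phys. 191 (1998),
585--601.

\bibitem{BP} G.~Bonavolont\`a and N.~Poncin, \emph{On the category of Lie
$n$-algebroids}, J. Geom. Phys. 73 (2013), 70--90.

\bibitem{Cartan} H.~Cartan, \emph{Vari\'et\'es analytiques r\'eelles et
vari\'et\'es analytiques complexes}, Bull. Soc. Math. France 85 (1957), 77--99.

\bibitem{CE} H.~Cartan and S.~Eilenberg, \emph{Homological Algebra}, Princeton
University Press, 1956.

\bibitem{FJ} Y.~Fr\'egier and R.~A.~Juarez-Ojeda, \emph{Homotopy theory of
singular foliations}, arXiv:1811.03078.

\bibitem{Grauert} H.~Grauert, \emph{On Levi's problem and the imbedding of
real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.

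\bibitem{GR} R.~C.~Gunning and H.~Rossi, \emph{Analytic Functions of Several
Complex Variables}, Prentice-Hall, 1965.

\bibitem{HT} M.~Henneaux and C.~Teitelboim, \emph{Quantization of Gauge Systems},
Princeton University Press, 1992.

\bibitem{Hermann} R.~Hermann, \emph{The differential geometry of foliations, II},
J. Math. Mech. 11 (1962), 303--315.

\bibitem{LLS} C.~Laurent-Gengoux, S.~Lavau and T.~Strobl, \emph{The universal Lie
$\infty$-algebroid of a singular foliation}, Doc. Math. 25 (2020), 1571--1652.

\bibitem{LL} C.~Laurent-Gengoux and R.~Louis, \emph{Lie-Rinehart algebras
$\simeq$ acyclic Lie $\infty$-algebroids}, J. Algebra 594 (2022), 1--53.

\bibitem{Lavau} S.~Lavau, \emph{Lie $\infty$-algebroids and singular foliations},
PhD thesis, Universit\'e Claude Bernard Lyon 1, 2016, arXiv:1703.07404.

\bibitem{Matsumura} H.~Matsumura, \emph{Commutative Ring Theory}, Cambridge
University Press, 1986.

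\bibitem{Nuiten} J.~Nuiten, \emph{Homotopical algebra for Lie algebroids}, Appl.
Categ. Structures 27 (2019), 493--534.

\bibitem{Pistalo} D.~Pi\v{s}talo, \emph{Homotopical algebra of Lie-Rinehart
pairs}, arXiv:2601.02895.

\bibitem{Sullivan} D.~Sullivan, \emph{Infinitesimal computations in topology},
Publ. Math. IH\'ES 47 (1977), 269--331.

\bibitem{Voronov} Th.~Voronov, \emph{$Q$-manifolds and higher analogs of Lie
algebroids}, AIP Conf. Proc. 1307 (2010), 191--202.

\end{thebibliography}

\end{document}
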